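\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{HL}{Hinge Lemma}
\newtheorem*{IL}{Isotopy Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}

\title{Finite Total Curvature of a Model Surface\\
Implies Finite Topological Type:\\
A Proof without Triangle Comparison\footnote{
Mathematics Subject Classification (2020): 53C20, 53C21.}
\footnote{Keywords: radial curvature, total curvature, critical point,
finite topological type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondo and Tanaka proved that a complete open Riemannian manifold has finite
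topological type if its radial curvature is bounded from below by that of a model
surface of revolution which has finite total curvature and a sector without pairs of
cut points. We give a short proof which uses only the first and second variation
formulas, Fubini's theorem, and the isotopy lemma for distance functions. No
Toponogov comparison theorem is needed, and the assumption on the sector is never
used. That this assumption is superfluous was known when the total curvature is less
than $2\pi$. As an application, we bound the number of ends in terms of the total
absolute curvature of the model.
\end{abstract}

\section{Introduction}\label{sec:int}

The relation between total curvature and the topology of open surfaces goes back to
Cohn-Vossen \cite{CV} in 1935. In 1957, Huber \cite{Hu} proved that a complete open
surface with finite total curvature is finitely connected.

In higher dimensions, such finiteness results usually come from the critical point
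theory of distance functions, founded by Grove and Shiohama \cite{GS} in 1977. In
1981, Gromov \cite{Gr} combined it with the Toponogov comparison theorem to show that
a complete open manifold of non-negative sectional curvature has {\em finite
topological type}, that is, it is homeomorphic to the interior of a compact manifold
with boundary. The comparison theorem was then extended to certain surfaces of
revolution as models, by Abresch \cite{A} in 1985 and by Itokawa, Machigashira, and
Shiohama \cite{IMS} in 2003.

\bigskip

Let us fix the terminology. A {\em non-compact model surface of revolution}
$(\wt{M},\tilde{p})$ is a plane with a smooth metric
\[
dt^2+f(t)^2d\theta^2
\]
in polar coordinates around $\tilde{p}$, where $f(0)=0$, $f'(0)=1$, and $f>0$ on
$(0,\infty)$. Its Gaussian curvature at distance $t$ from $\tilde{p}$ is
$G(t)=-f''(t)/f(t)$. Its {\em total curvature} $c(\wt{M})$ is the difference of the
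integrals of the positive and negative parts of $G$ over $\wt{M}$, provided one of
them is finite. A {\em sector} is a domain
$\wt{V}(\delta):=\{0<\theta<\delta\}$.

Let $(M,p)$ be a connected complete open Riemannian $n$-manifold with a base point.
Its {\em radial curvature at $p$ is bounded from below by that of
$(\wt{M},\tilde{p})$} if, for each unit speed minimal geodesic $\mu$ starting at $p$,
every plane containing $\mu'(t)$ has sectional curvature at least $G(t)$.

\bigskip

In this setting, Kondo and Tanaka obtained the following analogue of Huber's theorem.

\begin{theorem}[{\cite[Main Theorem]{KT}}]\label{thm:KT}
Let the radial curvature of $(M,p)$ be bounded from below by that of
$(\wt{M},\tilde{p})$. If $c(\wt{M})>-\infty$, and if $\wt{V}(\delta_0)$ has no pair
of cut points for some $\delta_0\in(0,\pi)$, then $M$ has finite topological type.
\end{theorem}

\noindent
Most of their proof goes into a Toponogov comparison theorem for the sector
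\cite[Theorem 4.12]{KT}. It is built from a comparison of narrow triangles, the
Lipschitz regularity and the monotonicity of comparison angles, and a gluing lemma for
model triangles. Theorem \ref{thm:KT} then follows by a technique of Cohn-Vossen and
the Gauss--Bonnet theorem.

One always has $c(\wt{M})\le 2\pi$. Tanaka and Kondo \cite[Theorem 1.3]{TK} later
removed the assumption on the sector when $c(\wt{M})<2\pi$. They pass to a
non-positively curved model and then apply Theorem \ref{thm:KT}, so their argument
contains the original one. The same comparison theorem underlies the more recent
articles \cite{KS} and \cite{HK}. Triangle comparison with arbitrary models is
studied in \cite{ISU} and \cite{HI2}, under conditions involving the cut loci of the
model.

\bigskip

The purpose of this article is to prove Theorem \ref{thm:KT} without drawing any
triangle in $\wt{M}$. The proof gives more.

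\begin{MT}[Theorem \ref{thm:main} in Section \ref{sec:PMT}]
Let the radial curvature of $(M,p)$ be bounded from below by that of
$(\wt{M},\tilde{p})$. If $c(\wt{M})>-\infty$, then $M$ has finite topological type.
\end{MT}

\noindent
This contains Theorem \ref{thm:KT} and \cite[Theorem 1.3]{TK}. To our knowledge, the
case $c(\wt{M})=2\pi$ without an assumption on a sector is new.

If $c(\wt{M})>-\infty$, then the constants
\begin{equation}\label{eq:A}
A:=1+\int_0^\infty|f''|\,dt=1+\frac{1}{2\pi}\int_{\wt{M}}|G|\,d\wt{M},
\qquad \ve:=\frac{1}{6A}
\end{equation}
are finite and positive (Lemma \ref{lem:lip}). The following estimate takes the place
of the Toponogov comparison theorem.

\begin{HL}[Lemma \ref{lem:hinge} in Section \ref{sec:comp}]
Under the assumptions of Main Theorem, let $\sigma,\gamma:[0,R]\lra M$ be unit speed
minimal geodesics starting at $p$ with $\|\sigma'(0)-\gamma'(0)\|\le\ve$. Then
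$d(\sigma(t),\gamma(t))<2\ve f(t)$ for all $t\in(0,R]$.
\end{HL}

\noindent
The reason is that the growth rate of $d(\sigma(t),\gamma(t))/f(t)$ is controlled by
the oscillation of $f'$ on an interval around $t$ of length comparable to $f(t)$. By
Fubini's theorem, these oscillations add up to at most a multiple of the total
variation $\int|f''|$ of $f'$.

\bigskip

Several ingredients are borrowed. The outline of the proof, in which a divergent
sequence of critical points is compared with a limit ray, is that of \cite{KT}.
Excluding critical points close to a ray is familiar from arguments on small diameter
growth (\cite{AG}, \cite{LS}). Lemma \ref{lem:cos} is the classical Hessian comparison
\cite{GW}, written with Calabi's support functions \cite{Ca} for the modified distance
function used by Karcher \cite{Ka}; Hebda and Ikeda \cite{HI1} also base radial
comparison on the Hessian. The distance between two radial geodesics is differentiated
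in \cite[Lemma 4.4]{KT}, and our bound for the derivative is modelled on the distance
estimate for gradient curves of semiconcave functions (see \cite{AKP}). What we add is
the averaging estimate of Lemma \ref{lem:ave} and its use in Hinge Lemma. Apart from
textbook facts, the only result quoted without proof is the Isotopy Lemma.

\bigskip

The article is arranged as follows. Section \ref{sec:PMT} deduces Main Theorem from
the lemmas of the next two sections. Section \ref{sec:model} contains two facts about
the function $f$. In Section \ref{sec:comp}, we prove a cosine inequality and Hinge
Lemma. In Section \ref{sec:app}, we estimate the number of ends.

From here on, $(M,p)$ and $(\wt{M},\tilde{p})$ satisfy the assumptions of Main
Theorem, geodesics have unit speed, and $r:=d(p,\,\cdot\,)$.

\section{Proof of Main Theorem}\label{sec:PMT}

We recall the notion of a critical point from \cite{GS}, and the result which makes it
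useful.

\begin{definition}
A point $q\ne p$ is a {\em critical point} of $r$ if, for every $v\in T_qM$, some
minimal geodesic $\mu:[0,r(q)]\lra M$ from $p$ to $q$ satisfies
$\langle\mu'(r(q)),v\rangle\le0$.
\end{definition}

\begin{IL}[\cite{GS}, \cite{Gr}; see \cite{Ch}]
Let $M$ be a connected complete open Riemannian manifold and $p\in M$. If
$d(p,\,\cdot\,)$ has no critical point outside some compact set, then $M$ has finite
topological type.
\end{IL}

Granting Lemmas \ref{lem:lip}, \ref{lem:cos}, and \ref{lem:hinge}, whose proofs do not
depend on this section, we obtain Main Theorem.

\begin{theorem}\label{thm:main}
The critical points of $r$ form a bounded set. Hence $M$ has finite topological type.
\end{theorem}

\begin{proof}
Suppose that there are critical points $q_i$ with $r(q_i)\to\infty$, and let
$\sigma_i$ be a minimal geodesic from $p$ to $q_i$. After passing to a subsequence,
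$\sigma_i'(0)$ converges to the initial vector of a ray $\gamma$. Fix $i$ with
$\|\sigma_i'(0)-\gamma'(0)\|\le\ve$, and set
\[
q:=q_i,\qquad R:=r(q),\qquad a:=2\ve f(R)=\frac{f(R)}{3A}.
\]
We have $a\le R/3$ by Lemma \ref{lem:lip}, and $d(q,\gamma(R))<a$ by Lemma
\ref{lem:hinge}. Thus a minimal geodesic $\eta$ from $q$ to $\gamma(R+a)$ has length
$\ell\in(0,2a)$, and it does not pass through $p$.

Since $q$ is critical, some minimal geodesic $\mu$ from $p$ to $q$ satisfies
$\langle\mu'(R),\eta'(0)\rangle\le0$. Since $f'\le A$, Lemma \ref{lem:cos} applied to
$\mu$ and $\eta$ gives
\[
\int_R^{R+a}f\,dt\le\frac{A}{2}\,\ell^2<2Aa^2=\frac23\,af(R).
\]
But $f'\ge-A$, so $f\ge f(R)-Aa=\frac23f(R)$ on $[R,R+a]$. This is a contradiction.
The second assertion follows from the Isotopy Lemma.
\end{proof}

\section{Total Curvature and Warping Functions of Model Surfaces}\label{sec:model}

The assumption $c(\wt{M})>-\infty$ enters only through the two lemmas of this section.

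\begin{lemma}\label{lem:lip}
The constant $A$ in \eqref{eq:A} is finite. Moreover, $|f'(t)|\le A$ and $f(t)\le At$
for all $t\ge0$.
\end{lemma}

\begin{proof}
We have $G\,d\wt{M}=-f''\,dt\,d\theta$, so the positive part of $f''$ is integrable by
assumption. If the negative part were not, then $f'(t)\to-\infty$, which is impossible
as $f>0$. Hence $A<\infty$. The inequalities follow from $f'(0)=1$ and $f(0)=0$.
\end{proof}

For $t>0$, set
\[
J(t):=[\,t-\ve f(t),\ t+\ve f(t)\,],\qquad
\omega(t):=\int_{J(t)}|f''(s)|\,ds.
\]
Since $\ve f(t)\le t/6$, the interval $J(t)$ lies in $(0,\infty)$. Clearly
\begin{equation}\label{eq:osc}
f'(s)\le f'(t)+\omega(t)\qquad\text{for all } s\in J(t).
\end{equation}

\begin{lemma}\label{lem:ave}
$\displaystyle\int_0^\infty\frac{\omega(t)}{f(t)}\,dt<\frac12$.
\end{lemma}

\begin{proof}
If $s\in J(t)$, then $|f(s)-f(t)|\le A\ve f(t)=f(t)/6$, and therefore
\[
|t-s|\le\frac65\,\ve f(s),\qquad \frac{1}{f(t)}\le\frac{7}{6f(s)}.
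\]
So, for each fixed $s>0$, the integral of $1/f(t)$ over $\{t\,|\,s\in J(t)\}$ is at
most $\frac{12}{5}\ve\cdot\frac76<3\ve$. By Fubini's theorem,
\[
\int_0^\infty\frac{\omega(t)}{f(t)}\,dt\le3\ve\int_0^\infty|f''(s)|\,ds
<3\ve A=\frac12.\qedhere
\]
\end{proof}

\section{Comparison for Narrow Hinges}\label{sec:comp}

\subsection{Cosine Inequality}

Set $F(t):=\int_0^tf(s)\,ds$. For the Euclidean model, $F(t)=t^2/2$, and the next
lemma with $\Lambda=1$ compares a hinge in $M$ with the law of cosines. We include the
standard proof to make clear that cut points of $p$ cause no difficulty, and that
curvature is used only along minimal geodesics from $p$.

\begin{lemma}[Cosine Inequality]\label{lem:cos}
Let $\eta:[0,\ell]\lra M\setminus\{p\}$ be a geodesic, and let $\sigma:[0,R]\lra M$ be
any minimal geodesic from $p$ to $\eta(0)$. If a real number $\Lambda$ satisfies
$f'(r(\eta(s)))\le\Lambda$ for all $s\in[0,\ell]$, then
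\begin{equation}\label{eq:cos}
F(r(\eta(\ell)))-F(R)\le
\ell f(R)\,\langle\sigma'(R),\eta'(0)\rangle+\frac{\Lambda}{2}\,\ell^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s_0\in[0,\ell]$ and a minimal geodesic $\mu:[0,\rho]\lra M$ from $p$ to
$\eta(s_0)$. Write $\eta'(s_0)=b\,\mu'(\rho)+W(\rho)$, where $W$ is a parallel field
along $\mu$ orthogonal to $\mu'$, so that $\|W\|^2=1-b^2$. Let $L(s)$ be the length of
the curve
\[
[0,\rho]\ni t\longmapsto\exp_{\mu(t)}
\left((s-s_0)\Big(\frac{bt}{\rho}\,\mu'(t)+\frac{f(t)}{f(\rho)}\,W(t)\Big)\right).
\]
This curve joins $p$ to $\eta(s)$. Hence $L\ge r\circ\eta$, with equality at $s_0$,
and $L$ is smooth near $s_0$. The transversal curves of the variation are geodesics.
So the variation formulas and the radial curvature bound give $L'(s_0)=b$ and
\[
L''(s_0)\le\frac{1-b^2}{f(\rho)^2}\int_0^\rho\big((f')^2-Gf^2\big)\,dt
=(1-b^2)\,\frac{f'(\rho)}{f(\rho)},
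\]
where we used $(f')^2-Gf^2=(ff')'$. Consequently,
\[
(F\circ L)'(s_0)=f(\rho)\,b,\qquad
(F\circ L)''(s_0)=f'(\rho)\,b^2+f(\rho)L''(s_0)\le f'(\rho)\le\Lambda.
\]

Since $F$ is increasing, the continuous function
$u(s):=F(r(\eta(s)))-\Lambda s^2/2$ is touched from above at $s_0$ by
$\bar{u}(s):=F(L(s))-\Lambda s^2/2$, and $\bar{u}''(s_0)\le0$. As $s_0$ is arbitrary,
$u$ is concave. (Otherwise, for some affine function $h$ and some small $\delta>0$,
the function $u-h-\delta s^2$ would have an interior local minimum, and there
$\bar{u}''\ge2\delta$.) Now take $s_0=0$ and $\mu=\sigma$. By concavity,
\[
\frac{u(\ell)-u(0)}{\ell}\le\lim_{s\downarrow0}\frac{u(s)-u(0)}{s}
\le\bar{u}'(0)=f(R)\,\langle\sigma'(R),\eta'(0)\rangle,
\]
which is \eqref{eq:cos}.
\end{proof}

\subsection{Hinge Lemma}

We apply \eqref{eq:cos} to geodesics whose two ends are equidistant from $p$, so that
its left-hand side vanishes.

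\begin{lemma}[Hinge Lemma]\label{lem:hinge}
Let $\sigma,\gamma:[0,R]\lra M$ be minimal geodesics starting at $p$ with
$\|\sigma'(0)-\gamma'(0)\|\le\ve$. Then $d(\sigma(t),\gamma(t))<2\ve f(t)$ for all
$t\in(0,R]$.
\end{lemma}

\begin{proof}
Set $\ell(t):=d(\sigma(t),\gamma(t))$ and $\varphi:=\ell/f$. The function $\varphi$ is
locally Lipschitz on $(0,R]$, and
\[
\lim_{t\downarrow0}\varphi(t)=\|\sigma'(0)-\gamma'(0)\|\le\ve.
\]
Suppose that the assertion fails, and let $T$ be the first time at which
$\varphi(T)=2\ve$. We claim that
\begin{equation}\label{eq:ell}
f(t)\,\ell'(t)\le\big(f'(t)+\omega(t)\big)\,\ell(t)
\end{equation}
at every $t\in(0,T)$ where $\ell$ is differentiable.

If $\ell(t)=0$, then $\ell$ has a minimum at $t$ and both sides vanish. Otherwise, let
$\eta:[0,\ell(t)]\lra M$ be a minimal geodesic from $\sigma(t)$ to $\gamma(t)$. Both
ends of $\eta$ are at distance $t$ from $p$, and every point of $\eta$ is within
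$\ell(t)/2<\ve f(t)$ of one of them. Hence $r\circ\eta$ takes its values in $J(t)$. In
particular $\eta$ avoids $p$, and by \eqref{eq:osc} we may use Lemma \ref{lem:cos}
with $\Lambda:=f'(t)+\omega(t)$. Applying it to $\sigma|_{[0,t]}$ and $\eta$, and then
to $\gamma|_{[0,t]}$ and the reverse of $\eta$, we get
\[
-f(t)\,\langle\sigma'(t),\eta'(0)\rangle\le\frac{\Lambda}{2}\,\ell(t),\qquad
f(t)\,\langle\gamma'(t),\eta'(\ell(t))\rangle\le\frac{\Lambda}{2}\,\ell(t).
\]
On the other hand, the first variation formula, for a variation of $\eta$ whose ends
move along $\sigma$ and $\gamma$, gives
\[
\ell'(t)\le\langle\gamma'(t),\eta'(\ell(t))\rangle-\langle\sigma'(t),\eta'(0)\rangle.
\]
These three inequalities prove \eqref{eq:ell}.

By \eqref{eq:ell}, almost everywhere on $(0,T)$ we have
\[
\varphi'=\frac{f\ell'-f'\ell}{f^2}\le\frac{\omega}{f}\,\varphi
\le2\ve\,\frac{\omega}{f}.
\]
Integrating and using Lemma \ref{lem:ave}, we obtain
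\[
2\ve=\varphi(T)\le\ve+2\ve\int_0^T\frac{\omega}{f}\,dt<2\ve,
\]
a contradiction.
\end{proof}

The proof of Main Theorem is now complete.

\section{Application of Main Theorem and Hinge Lemma}\label{sec:app}

Kondo and Shinoda \cite{KS} bounded the number of ends of $M$ when $M$ has Euclidean
volume growth, which forces $c(\wt{M})<2\pi$. Hinge Lemma gives a different bound,
valid without that assumption.

\begin{corollary}
The fundamental group of $M$ is finitely generated, and the number of ends of $M$ is
at most $(12A+1)^n-(12A-1)^n$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main}. For the second, let $\sigma$
and $\gamma$ be rays from $p$ with $\|\sigma'(0)-\gamma'(0)\|\le\ve$. By Lemmas
\ref{lem:lip} and \ref{lem:hinge}, $d(\sigma(t),\gamma(t))<t/3$ for all $t>0$. Thus
$\sigma(t)$ and $\gamma(t)$ can be joined within $\{r\ge5t/6\}$, and the two rays
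belong to the same end.

Now choose a ray from $p$ in each end. The balls of radius $\ve/2$ in $T_pM$ around
their initial vectors are mutually disjoint, and they lie in the shell
$\{1-\ve/2\le\|v\|\le1+\ve/2\}$. Since $2/\ve=12A$, a comparison of volumes gives the
bound.
\end{proof}

\begin{thebibliography}{AKP}
{\small

\bibitem[A]{A}
U.~Abresch, {\em Lower curvature bounds, Toponogov's theorem, and bounded topology},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 651--670.

\bibitem[AG]{AG}
U.~Abresch and D.~Gromoll, {\em On complete manifolds with nonnegative Ricci
curvature}, J. Amer. Math. Soc. \textbf{3} (1990), 355--374.

\bibitem[AKP]{AKP}
S.~Alexander, V.~Kapovitch, and A.~Petrunin, {\em Alexandrov geometry: foundations},
arXiv:1903.08539.

\bibitem[Ca]{Ca}
E.~Calabi, {\em An extension of E.~Hopf's maximum principle with an application to
Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

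\bibitem[Ch]{Ch}
J.~Cheeger, {\em Critical points of distance functions and applications to geometry},
in: Geometric Topology: Recent Developments, Lecture Notes in Math. \textbf{1504},
Springer, 1991, 1--38.

\bibitem[CV]{CV}
S.~Cohn-Vossen, {\em K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio
Math. \textbf{2} (1935), 69--133.

\bibitem[GW]{GW}
R.~E.~Greene and H.~Wu, {\em Function Theory on Manifolds Which Possess a Pole},
Lecture Notes in Math. \textbf{699}, Springer, 1979.

\bibitem[Gr]{Gr}
M.~Gromov, {\em Curvature, diameter and Betti numbers}, Comment. Math. Helv.
\textbf{56} (1981), 179--195.

\bibitem[GS]{GS}
K.~Grove and K.~Shiohama, {\em A generalized sphere theorem}, Ann. of Math. (2)
\textbf{106} (1977), 201--211.

\bibitem[HK]{HK}
H.~Harumoto and K.~Kondo, {\em Curvature at infinity governs the topology of complete
non-compact surfaces admitting Schr\"odinger operators of finite index},
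arXiv:2608.10518.

\bibitem[HI1]{HI1}
J.~J.~Hebda and Y.~Ikeda, {\em Replacing the lower curvature bound in Toponogov's
comparison theorem by a weaker hypothesis}, Tohoku Math. J. (2) \textbf{69} (2017),
no.~2.

\bibitem[HI2]{HI2}
J.~J.~Hebda and Y.~Ikeda, {\em Necessary and sufficient conditions for a triangle
comparison theorem}, arXiv:1806.04633.

\bibitem[Hu]{Hu}
A.~Huber, {\em On subharmonic functions and differential geometry in the large},
Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem[ISU]{ISU}
N.~Innami, K.~Shiohama, and Y.~Uneme, {\em The Alexandrov--Toponogov comparison
theorem for radial curvature}, arXiv:1302.4500.

\bibitem[IMS]{IMS}
Y.~Itokawa, Y.~Machigashira, and K.~Shiohama, {\em Generalized Toponogov's theorem for
manifolds with radial curvature bounded below}, Contemp. Math. \textbf{332} (2003),
121--130.

\bibitem[Ka]{Ka}
H.~Karcher, {\em Riemannian comparison constructions}, in: Global Differential
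Geometry, MAA Stud. Math. \textbf{27}, 1989, 170--222.

\bibitem[KS]{KS}
K.~Kondo and Y.~Shinoda, {\em On sufficient conditions to extend Huber's finite
connectivity theorem to higher dimensions}, arXiv:1912.11255.

\bibitem[KT]{KT}
K.~Kondo and M.~Tanaka, {\em Total curvatures of model surfaces control topology of
complete open manifolds with radial curvature bounded below.~II}, Trans. Amer. Math.
Soc. \textbf{362} (2010), 6293--6324; arXiv:0901.4019.

\bibitem[LS]{LS}
J.~Lott and Z.~Shen, {\em Manifolds with quadratic curvature decay and slow volume
growth}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 275--290.

\bibitem[TK]{TK}
M.~Tanaka and K.~Kondo, {\em The topology of an open manifold with radial curvature
bounded from below by a model surface with finite total curvature and examples of
model surfaces}, Nagoya Math. J. \textbf{209} (2013), 23--34; arXiv:1102.0852.

}
\end{thebibliography}

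\end{document}
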